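\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand\err{\mathcal E}
\newcommand\U{\mathbb U}
\newcommand\N{\mathbb N}
\newcommand\expf{\exp\Bigg(\sum_{p\le y}\frac{|f(p)|}{p}\Bigg)}

\begin{document}

\title[A short proof of a mean value bound]{Mean values of multiplicative functions: a short proof of a bound of Pollack and Singha Roy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack and Singha Roy bounded the partial sums of a multiplicative function of modulus at most $1$ whose values at the large primes have a known average. We deduce their bound, with its full uniformity, from one telescoping identity and the estimates of Chebyshev and Mertens. With a little more work, the same identity gives a sharper bound, which has one parameter fewer and saves a logarithm in the error term.
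\end{abstract}

\maketitle

\section{Introduction}

A basic problem about multiplicative functions is to pass from an average over the primes to an average over the integers. Hal\'asz's theorem \cite{halasz68} gives an upper bound for every such function of modulus at most $1$. When the values at primes have a mean, the Landau--Selberg--Delange method gives asymptotic expansions; see \cite[Chapter II.5]{tenenbaum15}, and \cite{GK19,BT21} for versions with weaker hypotheses. In problems about residue classes to a growing modulus, however, the function changes with the length of the sum, and its values at primes are under control only beyond some threshold $y$. Pollack and Singha Roy \cite{PSR} found a bound suited to this situation, and used it and its proof to study Euler's function and the sum of the prime factors of an integer in residue classes. The purpose of this note is to give a simpler proof of their bound.

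Write $\U\coloneqq\{w\in\mathbb C:|w|\le1\}$. Call an integer $z$\textsf{-smooth} when all its prime factors are at most $z$, and let $\Psi(x,z)$ count the $z$-smooth integers in $[1,x]$.

\begin{thm}[{Pollack and Singha Roy \cite[Theorem 1.1]{PSR}}]\label{thm:main}
Suppose that $4<y\le z^{1/2}$, $z<x$, $M\ge1$ and $\varrho\in\U$, and that $\err\colon\mathbb R^+\to\mathbb R^+$ decreases to $0$. If a multiplicative function $f\colon\N\to\U$ satisfies
\begin{equation}\label{eq:hyp}
\sum_{y<p\le Y}f(p)=\varrho\,(\pi(Y)-\pi(y))+O(MY\err(y))\qquad(Y\ge y),
\end{equation}
then
\[
\sum_{n\le x}f(n)\ll\frac{|\varrho|x}{\log z}\left(\frac{\log x}{\log y}\right)^{|\varrho|}\expf+\Psi(x,z)+Mx(\log x)^2\left(\err(y)+\frac1y\right).
\]
The constant in the conclusion depends only on the one in \eqref{eq:hyp}.
\end{thm}

The proof in \cite[\S2]{PSR} sorts the integers by their number $j$ of prime factors above $y$. It treats the largest of these primes first, and then symmetrizes the other $j-1$ and replaces their values under $f$ by $\varrho$ in $j-1$ rounds. Each round needs a correction to keep the primes distinct. Two families of error terms, and the main term, must then be summed over $j$. Singha Roy \cite[\S2]{SR} goes through the same computation to prove a variant involving $\operatorname{Re}\varrho$. We know of no other proof of Theorem \ref{thm:main}.

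Here we compare $f$ directly with the multiplicative function $g$ obtained by changing $f(p)$ to $\varrho$ for each prime $p>y$. We telescope $f(n)-g(n)$ along the prime factors of $n$ \emph{in increasing order}. The prime being changed then lies between its two neighbours in the factorization, so it runs over an interval and cannot coincide with another factor. One application of \eqref{eq:hyp} therefore replaces $f$ by $g$, and the sum of $g$ can be bounded with no cancellation at all. The sorting by $j$, the symmetrization, the iteration and the corrections all disappear. The whole proof is in \S\ref{sec:main}.

Two ideas are retained from \cite{PSR}: exchanging $f(p)$ for $\varrho$ one prime at a time, and drawing the factor $|\varrho|/\log z$ from a prime factor above $z$. Essentially the same function $g$ appears in \cite[\S2]{SR}, as the outcome of the computation described above. Telescoping is the classical exchange device of Lindeberg \cite{lindeberg22}, and ordering the primes by size is familiar from Buchstab's identity in sieve theory. Granville and Koukoulopoulos \cite[\S\S3--4]{GK19} discuss a comparison of $f$ with a model function by Dirichlet convolution. As they point out, that comparison loses powers of $\log x$, because the convolution quotient can be larger than $f$. In the telescoping identity, the coefficients of the prime sums stay in $\U$.

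For Euler's function, the argument of \cite{PSR} is run a second time, on integers with at least two large prime factors, in order to gain a factor $|\varrho|^2$ (see \cite[\S4]{PSR}). The telescoping identity accommodates such restrictions, and it leads to the following refinement. Let $\omega_y(n)$ be the number of distinct primes $p>y$ dividing $n$.

\begin{thm}\label{thm:sharp}
Fix an integer $k\ge1$. Suppose that $4<y\le x$, $\delta\ge0$ and $\varrho\in\U$, and put $u\coloneqq\log x/\log y$. If a multiplicative function $f\colon\N\to\U$ satisfies
\begin{equation}\label{eq:hyp2}
\Bigg|\sum_{y<p\le Y}(f(p)-\varrho)\Bigg|\le\delta Y\qquad(y\le Y\le x),
\end{equation}
then
\[
\sum_{\substack{n\le x\\ \omega_y(n)\ge k}}f(n)\ll_k\frac{|\varrho|^kx}{\log x}\,u^{|\varrho|}(\log 2u)^{k-1}\expf+\delta x\log x+\frac xy.
\]
\end{thm}

When $k=1$, the sum omits just the $\Psi(x,y)$ integers that are $y$-smooth. So in Theorem \ref{thm:main} one may simultaneously replace $\log z$ by $\log x$, $\Psi(x,z)$ by $\Psi(x,y)$, and $(\log x)^2$ by $\log x$. Theorem \ref{thm:sharp} is proved in \S\ref{sec:sharp} and plays no part in the proof of Theorem \ref{thm:main}.

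\subsection*{Notation and conventions:}
The letters $p$ and $\ell$ are reserved for primes, and multiplicative functions take the value $1$ at $1$. The greatest and least prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$ and $P^-(1)=\infty$. We read $0^0$ as $1$. The only results we quote are the following estimates of Chebyshev and Mertens \cite[\S2.2]{MV07}, valid for $X\ge2$ with an absolute constant $c$:
\begin{align*}
\pi(X)&\ll\frac X{\log X}, & \sum_{p\le X}\frac1p&=\log\log X+c+O\left(\frac1{\log X}\right),\\
\sum_{p\le X}\log p&\ll X, & \sum_{p\le X}\frac{\log p}p&\ll\log X.
\end{align*}
The second line is needed only in \S\ref{sec:sharp}.

\section{Telescoping along the prime factors: Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $\delta\coloneqq CM\err(y)$, where $C$ is the implied constant in \eqref{eq:hyp}. Subtracting two instances of \eqref{eq:hyp} shows that for $y\le X\le x$,
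\begin{equation}\label{eq:interval}
\Bigg|\sum_{p\in I}(f(p)-\varrho)\Bigg|\le2\delta X\qquad\text{for every interval }I\subseteq(y,X].
\end{equation}
Let $g\colon\N\to\U$ be the multiplicative function that has $g(p)=\varrho$ for all primes $p>y$ and agrees with $f$ at every other prime power (including $p^2,p^3,\dots$ for $p>y$).

We first replace $f$ by $g$. If $n=q_1\cdots q_r$, where $q_1,\dots,q_r$ are powers of primes $p_1<\dots<p_r$ respectively, then
\[
f(n)-g(n)=\sum_{i=1}^r f(q_1\cdots q_{i-1})\,\bigl(f(q_i)-g(q_i)\bigr)\,g(q_{i+1}\cdots q_r),
\]
since the right side telescopes. The $i$th term vanishes unless $q_i$ is a prime $p>y$. The terms with such a $q_i$ correspond exactly to the factorizations $n=apb$ with $p>y$ and $P^+(a)<p<P^-(b)$. Summing over $n\le x$ gives
\begin{equation}\label{eq:identity}
\sum_{n\le x}\bigl(f(n)-g(n)\bigr)=\sum_{ab\le x/y}f(a)g(b)\sum_{\substack{y<p\le x/(ab)\\ P^+(a)<p<P^-(b)}}(f(p)-\varrho).
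\end{equation}
In the inner sum, $p$ runs over the primes of a (possibly empty) subinterval of $(y,x/(ab)]$. Hence, by \eqref{eq:interval},
\begin{equation}\label{eq:compare}
\Bigg|\sum_{n\le x}\bigl(f(n)-g(n)\bigr)\Bigg|\le2\delta x\sum_{a,b\le x}\frac1{ab}\ll\delta x(\log x)^2.
\end{equation}

It remains to bound $\sum_{n\le x}|g(n)|$. At most $\Psi(x,z)+O(x/z)$ integers $n\le x$ are $z$-smooth or divisible by the square of a prime above $z$. Every other $n\le x$ can be written as $mp$ with $p>z$ and $p\nmid m$, and then $g(n)=\varrho g(m)$ because $z>y$. By Chebyshev's bound, these $n$ contribute at most
\begin{equation}\label{eq:cheb}
|\varrho|\sum_{m\le x/z}|g(m)|\,\pi(x/m)\ll\frac{|\varrho|x}{\log z}\sum_{m\le x}\frac{|g(m)|}m.
\end{equation}
By Mertens' estimate, $\sum_{y<p\le x}|g(p)|/p=|\varrho|\log(\log x/\log y)+O(1)$, and so
\begin{equation}\label{eq:euler}
\sum_{m\le x}\frac{|g(m)|}m\le\prod_{p\le x}\left(1+\frac{|g(p)|}p+\frac1{p(p-1)}\right)\ll\left(\frac{\log x}{\log y}\right)^{|\varrho|}\expf.
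\end{equation}
Since $x/z\le Mx(\log x)^2/y$, the theorem follows from \eqref{eq:compare}, \eqref{eq:cheb} and \eqref{eq:euler}.\qed

\section{Integers with several large prime factors: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section, implied constants may depend on $k$. Define $g$ as before, and note that \eqref{eq:hyp2} also implies \eqref{eq:interval}. Let $T(a,b)$ denote the inner sum in \eqref{eq:identity}. Every term of that identity has $\omega_y(apb)=\omega_y(ab)+1$. The identity therefore remains true if we impose $\omega_y(n)\ge k$ on the left and $\omega_y(ab)\ge k-1$ on the right.

We now sum $|T(a,b)|$ more carefully. Fix $m\le x/y$, and consider the factorizations $m=ab$ for which the sum $T(a,b)$ is nonempty. For each of them,
\[
P^+(a)<\min\{P^-(b),x/m\}\qquad\text{and}\qquad|T(a,b)|\le2\delta\min\{P^-(b),x/m\},
\]
the latter by \eqref{eq:interval}. At most one of them has $P^-(b)>x/m$, since $a$ must then be the largest $(x/m)$-smooth divisor of $m$. Each of the others is determined by the prime $\ell=P^-(b)$, which satisfies $\ell\mid m$ and $m\le x/\ell$. A given $\ell$ thus arises from at most $x/\ell^2$ values of $m$. Consequently,
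\begin{equation}\label{eq:compare2}
\Bigg|\sum_{\substack{n\le x\\ \omega_y(n)\ge k}}\bigl(f(n)-g(n)\bigr)\Bigg|\le2\delta\Bigg(\sum_{m\le x/y}\frac xm+\sum_{\ell\le x}\ell\cdot\frac x{\ell^2}\Bigg)\ll\delta x\log x.
\end{equation}

Next we bound the corresponding sum of $|g(n)|$. Let $\mathcal S_j$ be the set of squarefree integers having at least $j$ prime factors, all in $(y,x]$; in particular, $1\in\mathcal S_0$. Put
\[
B\coloneqq|\varrho|^ku^{|\varrho|}(\log2u)^{k-1},\qquad L\coloneqq\sum_{y<p\le x}\frac{|\varrho|}p=|\varrho|\bigl(\log u+O(1)\bigr).
\]
Then
\[
|\varrho|\sum_{d\in\mathcal S_{k-1}}\frac{|g(d)|}d\le|\varrho|\sum_{j\ge k-1}\frac{L^j}{j!}\le|\varrho|L^{k-1}e^L\ll B.
\]
Let $y\le X\le x$. Every $t\in\mathcal S_k$ has $|g(t)|\le|\varrho|^k\ll B$, and if $t>\sqrt X$ then $\sum_{p\mid t}\log p>\frac12\log X$. Writing $t=dp$, we deduce that
\begin{equation}\label{eq:rough}
\sum_{\substack{t\le X\\ t\in\mathcal S_k}}|g(t)|\le|\varrho|^k\sqrt X+\frac{2|\varrho|}{\log X}\sum_{d\in\mathcal S_{k-1}}|g(d)|\sum_{p\le X/d}\log p\ll\frac{BX}{\log X}.
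\end{equation}

Only $O(x/y)$ integers $n\le x$ are divisible by the square of a prime above $y$. Every other $n\le x$ with $\omega_y(n)\ge k$ has the form $st$, where $s\le x/y$ is $y$-smooth and $t\in\mathcal S_k$, and then $g(n)=f(s)g(t)$. With $\eta\coloneqq1/(2\log y)$, we have
\[
\frac{\log x}{\log(x/s)}=1+\frac{\log s}{\log(x/s)}\le1+\frac{\log s}{\log y}\le2s^\eta.
\]
Applying \eqref{eq:rough} with $X=x/s$ therefore gives
\begin{equation}\label{eq:gsum}
\sum_{\substack{n\le x\\ \omega_y(n)\ge k}}|g(n)|\ll\frac{Bx}{\log x}\sum_{P^+(s)\le y}\frac{|f(s)|}{s^{1-\eta}}+\frac xy.
\end{equation}
Since $y>4$, we have $\eta<2/5$, so the squares and higher powers of primes contribute a bounded factor to the Euler product for the last sum. Moreover, $p^\eta=1+O(\log p/\log y)$ for $p\le y$. Hence
\[
\sum_{P^+(s)\le y}\frac{|f(s)|}{s^{1-\eta}}\ll\exp\Bigg(\sum_{p\le y}\frac{|f(p)|}p+O\Bigg(\frac1{\log y}\sum_{p\le y}\frac{\log p}p\Bigg)\Bigg)\ll\expf.
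\]
Together with \eqref{eq:compare2} and \eqref{eq:gsum}, this proves the theorem.\qed

\begin{rmk}
For $k=1$, the term $\delta x\log x$ in Theorem \ref{thm:sharp} cannot be replaced by $o(\delta x\log x)$. Take $y=\sqrt x$, $\varrho=0$ and $f(n)=\theta^{\omega_y(n)}$, where $x^{-1/3}\le\theta\le1$. By Chebyshev's bound, \eqref{eq:hyp2} holds with some $\delta\asymp\theta/\log x$. As $x\to\infty$, the sum being estimated is
\[
\theta\sum_{\sqrt x<p\le x}\left\lfloor\frac xp\right\rfloor\sim\theta x\log2\asymp\delta x\log x,
\]
while the first term of the bound vanishes and the last is $o(\theta x)$.
\end{rmk}

\end{document}
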